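\documentclass{amsart}
\usepackage{fullpage,url}

\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\ord}{ord}

\title{A parity proof of the Alexeev--Tsimerman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Tsimerman settled a conjecture of Rado by exhibiting, for each
$k$, a linear equation that is $(k-1)$-regular but not $k$-regular. We prove
their theorem, for the same equation, by one pigeonhole step and one halving
step. The halving step is the one that proves $\sqrt2$ irrational, and it
replaces all the computations with $2$-adic valuations.
\end{abstract}

\maketitle

\section{The theorem and its history}

A linear equation is \emph{$k$-regular} if every $k$-coloring of the positive
integers has a monochromatic solution. The values of the variables need not
be distinct. A conjecture attributed to Rado \cite{Rado} (see
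\cite[E14]{Guy}) says that for every $k$ some linear equation is
$(k-1)$-regular but not $k$-regular. It was settled as follows.

\begin{theorem*}[Alexeev and Tsimerman \cite{AT}]
For every positive integer $k$, the equation
\[
 L_k:\qquad \sum_{i=1}^{k-1}\frac{2^i}{2^i-1}\,x_i
 =\Bigl(-1+\sum_{i=1}^{k-1}\frac{2^i}{2^i-1}\Bigr)x_0
\]
is $(k-1)$-regular but not $k$-regular.
\end{theorem*}

The equation $L_1$ is $x_0=0$, and $0$-regularity is vacuous, so we assume
$k\ge2$ from now on.

The simplest previous proof we know is the original one. It uses the
pigeonhole principle for $(k-1)$-regularity. For the other half it uses the
$2$-adic valuation on $\mathbb Q$, following Fox and Radoi\v{c}i\'c
\cite{FR}, who had shown that
$x_0+2x_1+\dots+2^{k-2}x_{k-2}=2^{k-1}x_{k-1}$ is not $k$-regular. Golowich
\cite{Gol} later proved that this last equation is $(k-1)$-regular. That
gives a second proof of Rado's conjecture, but one that needs van der
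Waerden's theorem. Gandhi, Golowich and Lov\'asz \cite{GGL} treated solutions
with distinct entries, also using van der Waerden's theorem. The
non-regularity proofs in the generalizations by Johns \cite{Johns} and by
Adhikari and Goswami \cite{AG} again use valuations.

\subsection*{What is new}
We make two simplifications.
\begin{itemize}
\item We prove non-regularity without valuations or the ultrametric
inequality. Once odd factors are absorbed into the variables, halving the
equation rotates the variables and reproduces the equation. It is then enough
to notice that one integer is even.
\item We write $L_k$ in terms of the differences $x_0-x_i$, which makes the
monochromatic solutions visible at once.
\end{itemize}
The coloring, the pigeonhole step and the solutions it produces are those of
\cite{FR,AT}. The rotating descent is classical for $x^3+2y^3+4z^3=0$; see
Conrad \cite[Example 1.1]{Conrad}, who credits that example to Euler. We have
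not seen it applied to this theorem. The proof below relies on no cited
result.

\section{The proof}

Rewrite $L_k$ as
\begin{equation}\label{eq:L}
 x_0=\sum_{i=1}^{k-1}2^i\,\frac{x_0-x_i}{2^i-1}.
\end{equation}

\subsection*{With $k-1$ colors}
Two of the numbers $1,2,4,\dots,2^{k-1}$ have the same color, say $x$ and
$2^jx$ with $0<j<k$. Put $x_j=x$ and set every other variable equal to
$2^jx$. Only the $j$th summand of \eqref{eq:L} is nonzero, and it equals
$2^jx=x_0$.

\subsection*{With $k$ colors}
Let $S=\{2^{kn}m : n\ge0,\ m\in\mathbb Z\text{ odd}\}$. Color each positive
integer according to which of $S,2S,\dots,2^{k-1}S$ contains it. A
monochromatic solution, divided by a power of $2$, is a solution in $S$.

Multiplying \eqref{eq:L} by an odd common denominator $D$ gives
$\sum_{i=0}^{k-1}2^ia_ix_i=0$, where the integers $a_i=D/(2^i-1)$ for
$i\ge1$ and $a_0=D-\sum_{i\ge1}2^ia_i$ are odd. So the numbers $z_i=a_ix_i$
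also lie in $S$, and
\begin{equation}\label{eq:z}
 z_0+2z_1+\dots+2^{k-1}z_{k-1}=0.
\end{equation}
In any solution of \eqref{eq:z} in $S$, the number $z_0$ is even, so
$z_0/2^k\in S$. Halving \eqref{eq:z} shows that
\[
 (z_1,\ \dots,\ z_{k-1},\ z_0/2^k)
\]
is another solution of \eqref{eq:z} in $S$. The positive integer $\sum|z_i|$
has decreased, and this cannot go on forever. Hence there is no monochromatic
solution. \qed

\section{Remarks}

\subsection*{Comparison with the original proof}
The argument in \cite{AT} defines $\ord_2$ on $\mathbb Q$, with a convention
at $0$, and quotes two laws: the product rule, and the ultrametric inequality
with its equality case. It applies the second law to two sums of $k$ terms,
first to find the valuation of the coefficient of $x_0$, and then to show
that terms with pairwise distinct valuations cannot sum to zero. The descent
stays in the integers, quotes neither law, and never compares two terms.

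The original proof is already short, so the gain lies mainly in what the
reader must know and check. The underlying obstruction is the same, and to a
large extent it has to be. In any $k$-coloring with no monochromatic solution,
the solutions found above force $x,2x,\dots,2^{k-1}x$ to have distinct colors
for every $x$. Applying this to $2x$ as well shows that $2^kx$ has the color
of $x$. Thus along each sequence $x,2x,4x,\dots$ the coloring we used is the
only possible one, up to renaming the colors.

\subsection*{The nonzero rationals}
It is remarked in \cite{AT} that the theorem also holds for colorings of
$\mathbb Q\setminus\{0\}$. Our proof gives this too. For $k-1$ colors,
restrict the coloring to the positive integers. For $k$ colors, let
$T=\{s/t: s,t\in S\}$ and use the partition $T,2T,\dots,2^{k-1}T$ of
$\mathbb Q\setminus\{0\}$. A monochromatic solution scales to a solution
$x_i=s_i/t_i$ with $s_i,t_i\in S$. Since $S$ is closed under products,
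multiplying by $t_0\cdots t_{k-1}$ gives a solution in $S$, which we have
excluded.

\subsection*{Other bases}
The descent does not need $2$ to be prime. For any integer $b\ge2$, take
$S=\{b^{kn}m:n\ge0,\ b\nmid m\}$. The sets $S,bS,\dots,b^{k-1}S$ partition
the nonzero integers, $S$ is closed under multiplication by integers coprime
to $b$, and $z/b^k\in S$ whenever $z\in S$ and $b\mid z$. Dividing by $b$
instead of halving therefore shows that $\sum_{i=0}^{k-1}b^ia_ix_i=0$ is not
$k$-regular if all the $a_i$ are coprime to $b$.

Johns \cite[after Theorem 3.3]{Johns} notes that the valuation argument does
not extend easily to composite $b$, because the product rule fails. That
argument can be repaired by choosing a prime $p\mid b$ and coloring $x$ by
$\lfloor\ord_p(x)/\ord_p(b)\rfloor \bmod k$. The descent needs no such
repair.

\end{document}
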